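# Using Case Description Information to Remove Hidden Bias from the Attributable Fraction Among the Exposed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descriptions of cases, such as tumor subtype, can make a matched case-referent study less sensitive to hidden bias. We prove that they can remove the bias. Suppose that a hidden covariate acts on exposure and disease without interacting with the matching covariates, and that its distribution varies enough across matched sets. Then two independent, sufficiently informative readings of a description, taken on unexposed cases, identify both the attributable fraction among the exposed ($\mathrm{AF}_e$) and Rosenbaum's sensitivity parameter $\Gamma$. The hidden covariate may have any dimension and strength, and it may modify the effect of exposure on risk and subtype in any way. Referents supply only their exposure. With a single subtype variable, we give sharp bounds on $\mathrm{AF}_e$, conditions that reduce them to a point, and an impossibility result. When the subtype risk ratios are constant, we give a finite-sample prediction interval for the attributable effect that needs no bound on hidden bias or selection bias.

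## 1. Introduction

### 1.1 Background: Attributing Cases to an Exposure

How many exposed cases of a disease would have stayed healthy without the exposure? Their share, $\mathrm{AF}_e$, is often estimated by matching cases to referents and comparing exposures. The estimate is causal only if matching has removed all confounding. Since Cornfield et al. (1959), the usual response has been to ask how strong a hidden covariate would have to be to explain the association.

### 1.2 Sensitivity Analysis: What Case Descriptions Have Achieved

Rosenbaum (1987, 1991) allows two matched people to differ in their odds of exposure by a factor of at most $\Gamma$. Chen, Cheng, Halloran and Small (2022) showed that analyzing subtypes separately makes inference for $\mathrm{AF}_e$ withstand a larger $\Gamma$. In their study of alcohol and breast cancer, using hormone sensitivity raised the tolerable $\Gamma$ from 1.22 to 1.40.

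This gain has a ceiling. The design sensitivity is the value of $\Gamma$ at which power drops to zero in large samples, and for their procedure it is that of the most favorable subtype. The procedure also needs a second parameter $\Theta$, because exposure may change the subtype of someone who would be a case anyway. Neither parameter is estimated.

### 1.3 Our Contribution: Identifying Hidden Bias from Case Descriptions

A case description also carries information about the hidden covariate. If smoking is unrecorded, for example, the tumors of smokers may still look different. The difficulty is that referents have no tumors, so the covariate leaves no trace in the comparison group.

We show that variation across matched sets can replace the missing information. Descriptions reveal how the distribution of the hidden covariate among unexposed cases changes from one matched set to another. As a function of that distribution, the observed odds of exposure among discordant pairs equal a product of two linear terms divided by a third. Unique factorization of polynomials separates the three terms, and they determine the baseline risk, the hidden bias and the effect of exposure.

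Our main result, Proposition 1, identifies $\mathrm{AF}_e$ and $\Gamma$ in this way for a hidden covariate of any kind. Propositions 2–5 treat the data used by Chen et al., with one subtype per case. Proposition 6 gives finite-sample inference.

These results use assumptions that a sensitivity analysis does not make. The hidden covariate must leave a trace in the descriptions, and it must not interact with the matching covariates. In exchange, its strength need not be known.

### 1.4 Prior Work and Outline

Small et al. (2013) and Ye, Chen and Small (2021) use narrow case definitions to reduce sensitivity. Frazier, Heng and Zhou (2026) let the strength of confounding differ among outcomes. In each, the analyst supplies that strength.

Proxy methods identify effects under hidden confounding (Kuroki and Pearl, 2014; Miao, Geng and Tchetgen Tchetgen, 2018; Saha, Bates and Shah, 2026), including under outcome-dependent sampling (Li et al., 2022). Zhou et al. (2024) use three conditionally independent outcomes. These methods measure their auxiliary variables on cases and noncases alike. Schur et al. (2026) use contrasts between environments to identify a linear effect. Suissa and Edwardes (1997) adjust for a confounder recorded only on cases, using an external estimate of its prevalence.

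Recovering latent structure from conditionally independent measurements is an established idea (Kruskal, 1977; Hu and Schennach, 2008; Bonhomme, Jochmans and Robin, 2016). The first step in the proof of Proposition 1 is a version of it. The description of a mixture up to a change of basis in Proposition 2 follows Henry, Kitamura and Salanié (2014). Those ideas recover the hidden covariate only among cases. The new step is the passage from cases to the population.

Section 2 states the model, Section 3 the results, and Section 4 an example. Section 5 discusses limitations. The proofs are in the Appendix.

## 2. Notation and Review: Hidden Bias and the Attributable Effect

### 2.1 Notation and Setting

Each person has observed covariates $x$, a hidden covariate $u$ and a binary exposure $Z$. The variable $x$ takes countably many values, each with positive probability, and $u$ takes values in any measurable space. The potential outcomes with and without exposure are $Y_T,Y_C\in\{0,1,\dots,L\}$, where $0$ means no disease and $k\ge1$ means subtype $k$. Put $r_T=1\{Y_T\ne0\}$ and $r_C=1\{Y_C\ne0\}$.

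There are $I$ independent pairs. Each contains a random case and a random referent from the people with the same $x$. For a rare disease, this is practically the same as sampling noncases. Further referents inform only about $e(x)=P(Z=1\mid x)$, so our identification results hold for any number of them.

Given $x$, let $b_k(x)$ be the probability that the case is exposed and of subtype $k$ while the referent is unexposed. Let $c_k(x)$ be the probability that the case is unexposed and of subtype $k$ while the referent is exposed. Write $b(x)$ and $c(x)$ for the vectors, $|v|$ for the sum of the entries of $v$, and $v\circ w$ for the entrywise product.

### 2.2 Model for Hidden Bias

Throughout, $Z$ is independent of $(Y_T,Y_C)$ given $(x,u)$. Except in Proposition 6(a), we also assume

$$\frac{P(Z=1\mid x,u)}{P(Z=0\mid x,u)}=e^{\alpha(x)}\gamma(u),\tag{1}$$

$$P(Y_T=k\mid x,u)=\beta(x)\,a_{T,k}(u),\qquad P(Y_C=k\mid x,u)=\beta(x)\,a_{C,k}(u),\qquad k\ge1.\tag{2}$$

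All of these functions are unknown, as is the joint distribution of $(x,u)$. We take $\beta>0$, and $\gamma$, $|a_T|$ and $|a_C|$ bounded away from $0$ and $\infty$.

Equation (1) is Rosenbaum's model, with $\Gamma=\operatorname{ess\,sup}\gamma/\operatorname{ess\,inf}\gamma$. Equation (2) gives each value of $x$ its own baseline risk and imposes no relation between $a_T$ and $a_C$. If some covariates violate (2), the results can be applied within their levels, with $x$ denoting the others.

Let $p_x$ be the distribution of $u$ among the unexposed with covariates $x$, and let $E_x$ denote expectation under $p_x$. By (1), the distribution among the exposed is $\gamma p_x/E_x\gamma$. Hence

$$b(x)=s(x)\frac{E_x(\gamma a_T)}{E_x\gamma},\qquad c(x)=s(x)E_x(a_C),\tag{3}$$

where $s(x)=e(x)\{1-e(x)\}\beta(x)/P(\text{case}\mid x)$. Let $\nu$ be the distribution of $u$ among all unexposed cases.

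**Assumption 1 (variation).**

(a) For any linearly independent $H_1,\dots,H_d\in L^2(\nu)$, no nonzero homogeneous cubic polynomial vanishes at every point $(E_xH_1,\dots,E_xH_d)$.

(b) The vectors $b(x)$ are not all proportional.

For binary $u$, part (a) says that the prevalence of $u$ among the unexposed takes at least four values. For $K$ levels, it holds with $\binom{K+2}{3}$ distributions $p_x$ in general position. For continuous $u$, it holds for instance if the densities of the $p_x$ form a dense subset of the densities between $1/2$ and $2$. Part (b) says that the subtype mix of exposed cases changes with $x$.

### 2.3 Review of the Attributable Fraction and Effect

Define $\mathrm{AF}_e=1-P(r_C=1\mid Z=1)/P(r_T=1\mid Z=1)$. It is the average, over the values of $x$ among exposed cases, of

$$\mathrm{AF}(x)=1-\frac{E_x(\gamma|a_C|)}{E_x(\gamma|a_T|)}.\tag{4}$$

An analysis that ignores $u$ estimates $\mathrm{AF}^0(x)=1-|c(x)|/|b(x)|$. The two agree when $\gamma$ is constant.

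Effects are *nonnegative* if $r_T\ge r_C$. In that case, the attributable effect $A$ is the number of sampled exposed cases with $r_C=0$ (Rosenbaum, 2001). There is *no switching* if $Y_C=k\ge1$ implies $Y_T=k$.

A quantity is *identified* in a class of populations if it has the same value in any two members that give the same distribution of matched pairs.

## 3. Identification and Inference for the Attributable Fraction Among the Exposed

### 3.1 Two Readings of a Description

Suppose that each unexposed case supplies two readings $W_1,W_2$, taking values in any measurable space. They might be assays of two tissue samples, or two random halves of a list of mutations.

**Assumption 2 (informative readings).** Among unexposed cases:

(a) Given $(x,u)$, the readings are independent with a common distribution $P_u$ that depends only on $u$.

(b) If $H\in L^2(\nu)$ and $E\{H(u)\mid W_1\}=0$, then $H=0$.

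Part (b) is the completeness condition used in proxy methods. It holds, for example, if a reading equals a vector $u$ plus independent Gaussian noise. The distributions $P_u$ are unknown.

**Proposition 1.** *Under Assumptions 1 and 2, $\mathrm{AF}(x)$, $\mathrm{AF}_e$ and $\Gamma$ are identified.*

No bound on $\Gamma$ is supplied. No bound on selection bias is supplied either, since $a_T(u)$ is unrestricted apart from Assumption 1(b). Taking $W_1=W_2=u$ shows that a confounder recorded only on unexposed cases can be fully adjusted for, without external information.

### 3.2 One Subtype Variable: Sharp Bounds

Now suppose that only the subtype is recorded.

**Assumption 3 (informative subtypes).** The covariate $u$ has an unknown finite number $K$ of levels, and the vectors $a_C(1),\dots,a_C(K)$ are linearly independent.

This requires $K\le L$. Under Assumption 1, the $a_C(u)$ span the same space $V$ as the observable vectors $c(x)$. Define linear maps on $V$ by

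$$\ell(a_C(u))=1,\qquad m(a_C(u))=\gamma(u),\qquad Ta_C(u)=\gamma(u)a_T(u).$$

Then (3) becomes

$$b(x)=\frac{\ell(c(x))\,Tc(x)}{m(c(x))}.\tag{5}$$

Constant factors can be moved between $\beta$ and $(a_T,a_C)$, and between $e^\alpha$ and $\gamma$, without changing the population. We call this *rescaling*. It multiplies $\ell$ and $m$ by arbitrary positive constants.

Put $\bar c(x)=c(x)/\ell(c(x))$. Call a basis $v_1,\dots,v_K$ of $V$ *admissible* if

$$v_u\ge0,\qquad \ell(v_u)=1,\qquad m(v_u)>0,\qquad 0\ne Tv_u\ge0,$$

and every $\bar c(x)$ is a convex combination $\sum_up_x(u)v_u$.

**Proposition 2.** *Suppose that Assumptions 1 and 3 hold.*

*(a) The function $\gamma$ is constant if and only if $b(x)$ is a linear function of $c(x)$.*

*(b) Otherwise $(\ell,m,T)$ is identified up to rescaling. The values of $(a_C,\gamma,a_T)$ compatible with the data are, up to rescaling, exactly*

$$a_C(u)=v_u,\qquad\gamma(u)=m(v_u),\qquad a_T(u)=Tv_u/m(v_u)$$

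*for admissible bases. Thus the possible attributable fractions are exactly*

$$\mathrm{AF}(x)=1-\frac{\sum_up_x(u)\,m(v_u)|v_u|}{|T\bar c(x)|}.\tag{6}$$

*Assuming nonnegative effects adds exactly the constraints $|Tv_u|\ge m(v_u)|v_u|$. Assuming no switching adds exactly $Tv_u\ge m(v_u)v_u$.*

By part (a), the presence of hidden bias is visible in the data under this model.

For a binary hidden covariate, the bounds are explicit. Let $v(t)$ be the point of $V$ with $\ell=1$ and $m=t$. Put $t_x=m(\bar c(x))$, and let $\zeta$ be the slope of the affine function $|v(t)|$.

**Proposition 3.** *In Proposition 2(b), let $K=2$. For the admissible basis $v(t_-),v(t_+)$ with $t_-<t_+$,*

$$\mathrm{AF}(x)=\mathrm{AF}^0(x)-\zeta\,\frac{(t_x-t_-)(t_+-t_x)}{|T\bar c(x)|}.$$

*The usual analysis therefore overstates $\mathrm{AF}_e$ if and only if $\zeta>0$, which is an identified condition. The sharp bounds are obtained from the innermost and outermost admissible values of $t_-$ and $t_+$, taking limits if necessary.*

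### 3.3 One Subtype Variable: Point Identification and Its Limit

Effects are *proportional* if $a_T(u)=\rho\circ a_C(u)$ for a vector $\rho>0$ of subtype risk ratios. Then

$$\mathrm{AF}_e=1-\sum_k\pi_k/\rho_k,$$

where $\pi_k$ is the share of subtype $k$ among exposed cases.

Let $\mathcal S=V\cap\ker\ell$ be the span of the differences $a_C(u)-a_C(u')$. Call the hidden covariate *nonspecific* if there is no nonempty set $D$ of subtypes with $1_D\circ a_C(u)\in\mathcal S$ for every $u$. For $K=L=2$, this says that $u$ affects the risk of both subtypes.

**Proposition 4.** *Under Assumptions 1 and 3, $\mathrm{AF}_e$ and $\Gamma$ are identified in each of the following classes.*

*(a) Effects are proportional and $u$ is nonspecific. Here $\rho$ is also identified.*

*(b) $a_T(u)=\eta(u)a_C(u)$ for scalars $\eta(u)$, and the products $\gamma(u)\eta(u)$ are distinct.*

*(c) The subtype is a pair of labels, and $a_C(u)$, written as a matrix, equals $y(u)w(u)^\top$. The $y(u)$ are linearly independent and no two $w(u)$ are proportional.*

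Class (a) lets exposure affect the subtypes differently, as Chen et al. anticipate. No subtype has to be unaffected. Class (b) allows effect modification by $u$. Class (c) allows both, and uses two different markers in place of two readings of one.

**Proposition 5.** *Suppose that effects are proportional, $u$ has finitely many levels, every $a_{C,k}(u)$ is positive, the $\gamma(u)$ are distinct, and $\inf_{x,u}p_x(u)>0$.*

*(a) Let $u$ have $L+1$ levels, with the vectors $(1,a_C(u))$ linearly independent. Then every $\rho'$ near $\rho$ is the risk ratio vector of another such population with the same distribution of matched pairs.*

*(b) Let Assumptions 1 and 3 hold, and suppose that $u$ is not nonspecific. Then $\rho$ is not identified.*

*In both cases $\mathrm{AF}_e$ is not identified.*

So, with proportional effects, $L$ subtypes generically remove a hidden covariate with $L$ levels, and fail for one with $L+1$.

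### 3.4 Finite-Sample Inference and Design Sensitivity

For valid inference we need much less than (1), (2) and Assumption 3. Suppose that, for every $x$,

$$P(Y_T=k\mid Z=1,x)=\rho_kP(Y_C=k\mid Z=1,x),\qquad k=1,\dots,L,\tag{7}$$

and that for some unknown $h$ with nonzero entries,

$$\sum_kh_kP(Y_C=k\mid Z=1,x)=\sum_kh_kP(Y_C=k\mid Z=0,x).\tag{8}$$

The absence of hidden bias implies (8) for every $h$. We require it for only one. In class (a) with $K=L$, that $h$ solves $h^\top a_C(u)=1$ for all $u$.

Put $\tau_k=1/\rho_k$ and $\theta_0=(\tau\circ h,-h)$, scaled so that $\|\theta_0\|_\infty=1$. Fix $\kappa>0$ and assume $\min_k|h_k|\ge\kappa$ on this scale. This is a quantitative form of nonspecificity.

Divide the $n$ discordant pairs into $G$ groups according to $x$. Let group $g$ contain $n_g$ pairs, and let $\hat w_g\in\mathbb R^{2L}$ be their proportions in the cells of $(b,c)$. Define

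$$Q(\theta)=\sum_gn_g(\theta^\top\hat w_g)^2,\qquad q_\alpha=G+2\sqrt{G\log(1/\alpha)}+2\log(1/\alpha).$$

Inverting a test in the manner of Anderson and Rubin (1949), let $\mathcal T$ be the set of positive vectors $(f_k/h_k)_{k\le L}$ for which $\theta=(f,-h)$ satisfies

$$\|\theta\|_\infty=1,\qquad\min_k|h_k|\ge\kappa,\qquad Q(\theta)\le q_\alpha.$$

Let $M_k$ count the exposed cases of subtype $k$, and put $M=\sum_kM_k$. Let $\mathcal A$ be the smallest interval containing, for every $t\in\mathcal T$, the two numbers

$$\sum_kM_k(1-t_k)\pm(1+\|t\|_\infty)\sqrt{M\log(2/\alpha)/2}.$$

**Proposition 6.** *Suppose that effects are nonnegative and that (7), (8) and the bound $\kappa$ hold.*

*(a) For every sample size, $P(\tau\in\mathcal T)\ge1-\alpha$ and $P(A\in\mathcal A)\ge1-2\alpha$.*

*(b) Suppose also that (1), (2) and Assumption 3 hold with $K=L$ and proportional effects, and that the groups are the values of $x$. Let $\sigma$ be the smallest singular value of $[a_C(1),\dots,a_C(L)]$, and put $R=\max|a_T|+\max|a_C|$. Let $\lambda>0$ satisfy*

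$$\sum_g\frac{n_g}{n}\Psi(p_g)^2\ge\lambda^2\sum_u\Psi(e_u)^2$$

*for all quadratic forms $\Psi$ on $\mathbb R^L$, where $e_u$ is the $u$th unit vector. Then, given the $n_g$, with probability at least $1-\delta$,*

$$\sup_{t\in\mathcal T}\|\rho\circ t-\mathbf 1\|_2\le\frac{\Gamma R\,\{\sqrt{q_\alpha}+\sqrt{2LG/\delta}\}}{\kappa\lambda\sigma\sqrt n}.$$

With finitely many values of $x$, Assumption 1(a) keeps $\lambda$ bounded away from zero as $I\to\infty$. The interval $\mathcal A/M$ then has length $O_P(I^{-1/2})$, and it excludes zero with probability tending to one whenever $\mathrm{AF}_e>0$. Its validity does not depend on $\Gamma$ or $\Theta$, so within this model the design sensitivity is infinite.

## 4. Numerical Example

Take a binary $u$ with $\gamma=(1,4)$, $a_C(0)=(9,9)$ and $a_C(1)=(45,18)$. Let $\rho=(2,1)$, so that exposure doubles the risk of subtype 1 only. Table 1 follows from (3).

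**Table 1.** A population with $\Gamma=4$. Each row of $(b,c)$ is given up to scale. The bounds assume no switching, but do not assume proportional effects.

| $p_x(1)$ | $(b_1,b_2,c_1,c_2)$ | Subtype odds ratios | $\mathrm{AF}^0(x)$ | True $\mathrm{AF}(x)$ | Sharp bounds |
|---|---|---|---|---|---|
| 1/9 | (42, 12, 13, 10) | 3.23, 1.20 | 0.574 | 0.389 | [0.389, 0.574] |
| 1/3 | (22, 5, 7, 4) | 3.14, 1.25 | 0.593 | 0.407 | [0.407, 0.531] |
| 1/2 | (28, 6, 10, 5) | 2.80, 1.20 | 0.559 | 0.412 | [0.412, 0.521] |
| 2/3 | (82, 17, 33, 15) | 2.48, 1.13 | 0.515 | 0.414 | [0.414, 0.515] |

Every odds ratio is below 4. A sensitivity analysis by subtype at the true $\Gamma$ therefore has power tending to zero.

The four rows have rank three, with null vector $(f,-h)=(-1,8,2,-8)$. Under proportional effects this gives $\tau=(1/2,1)$, the true value.

Without proportional effects, we apply Proposition 3 with $v(t)=(12t-3,\,3t+6)$ and $Tv(t)=(114t-96,\,21t-12)$. No switching is equivalent to $1\le t_\pm\le4$, while the data force $t_-\le4/3$ and $t_+\ge3$. The lower bound equals the truth, although the analysis is told neither $\Gamma$ nor which subtype is unaffected.

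## 5. Discussion: Summary and Extension

When a hidden covariate leaves a trace in case descriptions and does not interact with the matching covariates, its strength can be learned from a matched case-referent study. With two informative readings, the attributable fraction is identified however the covariate modifies the effect of exposure.

Three limitations matter in practice.

1. A confounder that leaves no trace cannot be removed. If it inflates every $b(x)$ by the same factor, the data still fit the model, with a larger effect. Sensitivity analysis remains necessary for that bias.
2. Identification depends on differences between matched sets, so the constant in Proposition 6(b) can be large. The study analyzed by Chen et al. has 165 discordant pairs, and we would not expect an informative interval from it.
3. We give finite-sample inference only for proportional effects. Proposition 1 is an identification theorem, and estimation rates in its nonparametric model remain open.

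## References

Anderson, T. W. and Rubin, H. (1949). *Ann. Math. Statist.* 20, 46–63.

Bonhomme, S., Jochmans, K. and Robin, J.-M. (2016). *J. R. Statist. Soc. B* 78, 211–229.

Chen, K., Cheng, J., Halloran, M. E. and Small, D. S. (2022). arXiv:2209.00781.

Cornfield, J. et al. (1959). *J. Natl Cancer Inst.* 22, 173–203.

Frazier, A., Heng, S. and Zhou, W. (2026). arXiv:2611.23568.

Henry, M., Kitamura, Y. and Salanié, B. (2014). *Quant. Econ.* 5, 123–144.

Hsu, D., Kakade, S. M. and Zhang, T. (2012). *Electron. Commun. Probab.* 17, no. 52.

Hu, Y. and Schennach, S. M. (2008). *Econometrica* 76, 195–216.

Kruskal, J. B. (1977). *Linear Algebra Appl.* 18, 95–138.

Kuroki, M. and Pearl, J. (2014). *Biometrika* 101, 423–437.

Li, K. Q., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2022). arXiv:2208.01237.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). *Biometrika* 105, 987–993.

Rosenbaum, P. R. (1987). *Biometrika* 74, 13–26.

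Rosenbaum, P. R. (1991). *Biometrics* 47, 87–100.

Rosenbaum, P. R. (2001). *Biometrika* 88, 219–231.

Saha, A., Bates, S. and Shah, D. (2026). arXiv:2605.19006.

Schur, F., Kühne, L., von Kügelgen, J. and Peters, J. (2026). arXiv:2611.00266.

Small, D. S., Cheng, J., Halloran, M. E. and Rosenbaum, P. R. (2013). *J. Am. Statist. Ass.* 108, 1457–1468.

Suissa, S. and Edwardes, M. D. (1997). *Epidemiology* 8, 275–280.

Ye, T., Chen, K. and Small, D. S. (2021). arXiv:2105.01124.

Zhou, Y., Tang, D., Kong, D. and Wang, L. (2024). The promises of parallel outcomes. *Biometrika*; arXiv:2012.05849.

## Appendix I: A Factorization Lemma

In the proofs, primes mark a second population with the same distribution of matched pairs.

**Lemma 1.** *Let $\Lambda_x$ be linear functionals on a real vector space $\mathcal E$. Suppose that, for any linearly independent $H_1,\dots,H_d\in\mathcal E$, no nonzero homogeneous cubic vanishes at all the points $(\Lambda_xH_1,\dots,\Lambda_xH_d)$. Let the vectors $b(x)$ not all be proportional, and suppose that*

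$$b(x)=\frac{\Lambda_x(\ell)\Lambda_x(T)}{\Lambda_x(m)}=\frac{\Lambda_x(\ell')\Lambda_x(T')}{\Lambda_x(m')}.$$

*Here $T,T'\in\mathcal E^L$, and $\ell,m,\ell',m'\in\mathcal E$ are positive under every $\Lambda_x$. Then one of the following holds:*

*(i) $\ell\propto m$ and $\ell'\propto m'$;*

*(ii) $\ell'=s_1\ell$, $m'=s_2m$ and $T'=(s_2/s_1)T$ for some $s_1,s_2>0$.*

*Proof.* Choose a basis $H_1,\dots,H_d$ of the span of the $2L+4$ elements involved. Identify each element with a linear form in $d$ variables. For every $k$, the cubic $\ell m'T_k-\ell'mT'_k$ vanishes at all the given points. Hence, as polynomials,

$$\ell m'\,T_k=\ell'm\,T_k',\qquad k=1,\dots,L.\tag{9}$$

Because the $b(x)$ are not all proportional, two of the $T_k$ are linearly independent. The $T_k$ therefore have no common nonconstant factor, and the same holds for the $T'_k$. Taking greatest common divisors over $k$ in (9) gives $\ell m'\propto\ell'm$.

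Nonzero linear forms are irreducible. By unique factorization, either (i) holds, or $\ell'\propto\ell$ and $m'\propto m$. In the second case, the constants are positive by hypothesis, and (9) determines $T'$. ∎

## Appendix II: Proof of Proposition 1

**Step 1: comparing the two hidden covariates among unexposed cases.** Let $q_x$ be the distribution of $u$ among unexposed cases with covariates $x$. Its density $d_x=dq_x/d\nu$ is bounded by $1/P(x\mid\text{unexposed case})$. Define

$$\Lambda_x(H)=|c(x)|\int H\,dq_x=s(x)E_x(|a_C|H),\qquad H\in L^2(\nu).$$

Multiplication by $|a_C|$ is invertible on $L^2(\nu)$, so Assumption 1(a) gives the hypothesis on $\Lambda_x$ in Lemma 1. In particular, no nonzero $H$ is orthogonal to every $d_x$. Thus the $d_x$ have dense span.

For a bounded function $\phi$ of a reading, put $F\phi(u)=\int\phi\,dP_u$. Assumption 2(b) says that these functions are dense in $L^2(\nu)$. By Assumption 2(a), among unexposed cases,

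$$\langle F\phi,F\chi\rangle=E\{\phi(W_1)\chi(W_2)\},\qquad\langle d_xF\phi,F\chi\rangle=E\{\phi(W_1)\chi(W_2)\mid x\}.$$

The right sides are the same in both populations. By the first identity, $F\phi\mapsto F'\phi$ is a well-defined linear isometry with dense domain and dense range. It extends to a unitary map $O:L^2(\nu)\to L^2(\nu')$ with $O1=1$.

The second identity and the boundedness of $d_x$ and $d_x'$ give

$$O(d_xH)=d'_x\,OH,\qquad H\in L^2(\nu).\tag{10}$$

Taking $H=1$ gives $Od_x=d_x'$. Since $O$ is unitary,

$$\Lambda'_x(OH)=\Lambda_x(H).\tag{11}$$

Next, let $H$ be bounded and $J\in L^2(\nu)$. Choose linear combinations $J_n$ of the $d_x$ that converge to $J$ in $L^2(\nu)$. By (10), $O(J_nH)=OJ_n\cdot OH$. The left side converges to $O(JH)$ in $L^2(\nu')$, and the right side converges to $OJ\cdot OH$ in $L^1(\nu')$. Hence

$$O(JH)=OJ\cdot OH.\tag{12}$$

**Step 2: passing from cases to the population.** In this proof, define the bounded functions

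$$\ell=1/|a_C|,\qquad m=\gamma/|a_C|,\qquad T=\gamma a_T/|a_C|.$$

Equations (3) and (4) become

$$b(x)=\frac{\Lambda_x(\ell)\Lambda_x(T)}{\Lambda_x(m)},\qquad\mathrm{AF}(x)=1-\frac{\Lambda_x(\gamma)}{\Lambda_x(|T|)}.\tag{13}$$

The same equations hold with primes. By (11), Lemma 1 applies in $L^2(\nu)$ to the triples $(\ell,m,T)$ and $(O^{-1}\ell',O^{-1}m',O^{-1}T')$.

In case (i), both $\gamma$ and $\gamma'$ are constant. Both populations then have $\Gamma=1$ and $\mathrm{AF}(x)=\mathrm{AF}^0(x)$.

In case (ii), rescale the second population, as described in Section 3.2, so that $O\ell=\ell'$, $Om=m'$ and $OT=T'$. By (12),

$$\gamma'\ell'=m'=O(\gamma\ell)=O\gamma\cdot\ell'.$$

Since $\ell'>0$, we obtain $O\gamma=\gamma'$. Equations (11) and (13) now give $\mathrm{AF}(x)=\mathrm{AF}'(x)$.

The distribution of $x$ among exposed cases is observed, so $\mathrm{AF}_e$ also agrees. Finally, (12) gives $O(\gamma^j)=(\gamma')^j$ for every integer $j$. Hence $\|\gamma^j\|_2=\|(\gamma')^j\|_2$. Taking $|j|$th roots and letting $j\to\pm\infty$ shows that $\Gamma=\Gamma'$. ∎

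## Appendix III: Proofs of Propositions 2 and 3

*Proof of Proposition 2.* Apply Lemma 1 to the space of linear forms on $V$, with $\Lambda_x$ equal to evaluation at $c(x)$. Its hypothesis follows from Assumption 1, because $c(x)=s(x)\sum_up_x(u)a_C(u)$ and the $a_C(u)$ form a basis of $V$.

(a) If $\gamma$ is constant, (5) is linear. Conversely, suppose $b(x)=Nc(x)$. Then $(\ell,\ell,N)$ is a second triple in Lemma 1. Either conclusion of the lemma gives $\ell\propto m$, so $\gamma$ is constant.

(b) When $\gamma$ is not constant, conclusion (ii) must hold. After rescaling, all compatible populations share $(\ell,m,T)$. By the definitions of these maps, the vectors $a_C(u)$ of each such population form an admissible basis, and $\gamma$ and $a_T$ have the stated form.

Conversely, take an admissible basis and use it to define $a_C$, $\gamma$, $a_T$ and $p_x$. Set

$$P(Z=0,u\mid x)=\{1-e(x)\}p_x(u),\qquad P(Z=1,u\mid x)=e(x)p_x(u)\gamma(u)/E_x\gamma.\tag{14}$$

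This satisfies (1). Take $\beta$ to be a small positive constant, and generate outcomes by (2). By (3) and (5), the resulting $(b,c)$ is proportional to the observed one at each $x$. The constant of proportionality is one, because in both populations

$$\frac{|b(x)|}{1-e(x)}+\frac{|c(x)|}{e(x)}=1.$$

Together with $e(x)$, these vectors determine the distribution of a pair given $x$. Choose the population distribution of $x$ proportional to the observed $P(x\mid\text{case})$ divided by the new $P(\text{case}\mid x)$. This can be normalized, since the denominator is bounded away from zero. The distribution of matched pairs is now reproduced.

The new population satisfies Assumption 3. It also satisfies Assumption 1, because its $p_x$ is an invertible linear image of $\bar c(x)$. Equation (6) is (4). Finally, the potential outcomes can be coupled with $r_T\ge r_C$ exactly when $|a_T(u)|\ge|a_C(u)|$ for all $u$. They can be coupled without switching exactly when $a_T(u)\ge a_C(u)$ for all $u$. ∎

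*Proof of Proposition 3.* Under $p_x$, the variable $\gamma$ takes the values $t_\pm$ with mean $t_x$. Its variance is $(t_x-t_-)(t_+-t_x)$. Since $|a_C|=|v(\gamma)|$ is affine in $\gamma$ with slope $\zeta$,

$$E_x(\gamma|a_C|)=t_x|v(t_x)|+\zeta(t_x-t_-)(t_+-t_x).$$

By (5), $t_x|v(t_x)|/|T\bar c(x)|=|c(x)|/|b(x)|$. Substitution in (6) gives the formula.

The variance is nonnegative, and it is positive for some $x$ because $t_x$ takes at least four values. Rescaling preserves the sign of $\zeta$. At every $x$, the variance increases with $t_+$ and decreases with $t_-$, and the constraints on $t_+$ and $t_-$ are separate. This proves the remaining statements. ∎

## Appendix IV: Proofs of Propositions 4 and 5

*Proof of Proposition 4.* Suppose first that $\gamma$ is constant. Proposition 2(a) identifies this fact, so $\Gamma=1$ and $\mathrm{AF}=\mathrm{AF}^0$. In class (a), $b=\rho\circ c$ then identifies $\rho$, because nonspecificity implies that every subtype occurs.

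Otherwise, rescale so that both populations have the same $(\ell,m,T)$.

(a) The map $\Phi=\operatorname{diag}(\rho)^{-1}T$ sends $V$ onto $V$, has eigenvalues $\gamma(u)$, and satisfies $\ell\Phi=m$. The same statements hold with primes. Put $\varphi_k=\rho_k/\rho_k'$. On $V$ we have $\operatorname{diag}(\varphi)=\Phi'\Phi^{-1}$. Therefore

$$\varphi\circ v\in V\quad\text{and}\quad\ell(\varphi\circ v)=\ell(v)\qquad\text{for all }v\in V.$$

Let $D=\{k:\varphi_k\ne1\}$. Choose a polynomial $\psi$ with $(\varphi_k-1)\psi(\varphi_k)=1$ for $k\in D$. For $v\in V$, the vector $\tilde v=\psi(\varphi)\circ v$ lies in $V$. Hence

$$1_D\circ v=\varphi\circ\tilde v-\tilde v\in V\cap\ker\ell=\mathcal S.$$

Nonspecificity forces $D$ to be empty. Thus $\rho=\rho'$ and $\Phi=\Phi'$, which identifies $\mathrm{AF}_e$ and $\Gamma$.

(b) The $a_C(u)$ are eigenvectors of $T$ with distinct eigenvalues $\gamma(u)\eta(u)$. With the normalization $\ell=1$, they are determined up to order. Proposition 2(b) then determines $\gamma$ and $\mathrm{AF}(x)$.

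(c) Because the $y(u)$ are linearly independent, the rank of $\sum_ut_uy(u)w(u)^\top$ is the dimension of the span of $\{w(u):t_u\ne0\}$. This is at least two if two coefficients are nonzero. The only rank-one matrices in $V$ are therefore multiples of the $a_C(u)$. The basis is again determined up to order. ∎

*Proof of Proposition 5.* (a) Let $B$ be the invertible matrix with columns $(1,a_C(u))$. Put $\Delta=\operatorname{diag}(1,\rho)$ and $N=\Delta B\operatorname{diag}(\gamma)B^{-1}$.

For $\rho'$ near $\rho$, put $\Delta'=\operatorname{diag}(1,\rho')$. The matrix $(\Delta')^{-1}N$ has distinct positive eigenvalues $\gamma'(u)$. Its eigenvectors can be written as $(1,a_C'(u))$, with $a'_C(u)$ near $a_C(u)$ and hence positive. Collect them in $B'$, and define $p_x'=(B')^{-1}Bp_x$.

The entries of $p'_x$ sum to one. They are positive for all $x$ when $\rho'$ is close enough to $\rho$. Moreover,

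$$B'p'_x=Bp_x,\qquad\Delta'B'\operatorname{diag}(\gamma')p'_x=NBp_x=\Delta B\operatorname{diag}(\gamma)p_x.$$

Thus $E_x(a_C)$, $E_x\gamma$ and $E_x(\gamma a_T)$ are unchanged. The construction beginning at (14) gives a population with risk ratios $\rho'$ and the same distribution of matched pairs.

(b) Let $D$ violate nonspecificity, and put $N_\varepsilon=\operatorname{diag}(\mathbf 1+\varepsilon1_D)$. This map preserves $V$ and satisfies $\ell N_\varepsilon=\ell$ on $V$. Put $\Phi'=N_\varepsilon\Phi$ and $\rho'=N_\varepsilon^{-1}\rho$, so that $T=\operatorname{diag}(\rho')\Phi'$.

For small $\varepsilon$, the map $\Phi'$ has distinct positive eigenvalues $\gamma'(u)$ and positive eigenvectors $v_u$ near $a_C(u)$, normalized by $\ell(v_u)=1$. These satisfy

$$m(v_u)=\ell(\Phi'v_u)=\gamma'(u),\qquad Tv_u=m(v_u)\,\rho'\circ v_u.$$

They form an admissible basis, since $\inf_{x,u}p_x(u)>0$. Proposition 2(b) gives a compatible population with risk ratios $\rho'$.

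In both parts, $1-\sum_k\pi_k/\rho'_k$ varies over the alternatives constructed. ∎

## Appendix V: Proof of Proposition 6

(a) Up to a common positive factor depending on $x$, the vectors $b(x)$ and $c(x)$ have entries $P(Y_T=k\mid Z=1,x)$ and $P(Y_C=k\mid Z=0,x)$. Equations (7) and (8) therefore give $\theta_0^\top(b(x),c(x))=0$.

Condition on the covariates and on which pairs are discordant. The entries of $\theta_0$ selected by the discordant pairs are independent, have mean zero, and lie in $[-1,1]$. Put $\xi_g=\sqrt{n_g}\,\theta_0^\top\hat w_g$. Hoeffding's lemma gives

$$E\exp(t^\top\xi)\le\exp(\|t\|_2^2/2)\qquad\text{for all }t\in\mathbb R^G.$$

For any such random vector, Hsu, Kakade and Zhang (2012) show that $P(\|\xi\|_2^2>G+2\sqrt{Gy}+2y)\le e^{-y}$ for $y>0$. Hence $P\{Q(\theta_0)>q_\alpha\}\le\alpha$, which proves the first statement.

For the second, let $k_i$ be the subtype of the $i$th exposed case. Then

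$$A-\sum_kM_k(1-\tau_k)=\sum_{i=1}^M(\tau_{k_i}-r_{C,i}).$$

Condition now on the covariates and on which cases are exposed. The summands are independent and lie in $[-1,\|\tau\|_\infty]$. They have mean zero because, by nonnegative effects and (7),

$$P(r_C=1\mid\text{exposed case},x)=\frac{\sum_k\tau_kP(Y_T=k\mid Z=1,x)}{P(r_T=1\mid Z=1,x)}.$$

By Hoeffding's inequality, the absolute value of the sum exceeds $(1+\|\tau\|_\infty)\sqrt{M\log(2/\alpha)/2}$ with probability at most $\alpha$. A union bound completes part (a).

(b) Let $w_g=E\hat w_g$. We have $E\sum_gn_g\|\hat w_g-w_g\|_2^2\le G$. By Markov's inequality, the sum is at most $G/\delta$ with probability at least $1-\delta$. On that event, every $\theta=(f,-h)$ used to define $\mathcal T$ satisfies

$$\Big\{\sum_gn_g(\theta^\top w_g)^2\Big\}^{1/2}\le\sqrt{q_\alpha}+\sqrt{2LG/\delta}.\tag{15}$$

Define the quadratic form

$$\Psi(p)=\Big\{\sum_up(u)\gamma(u)f^\top a_T(u)\Big\}\Big\{\sum_up(u)\Big\}-\Big\{\sum_up(u)\gamma(u)\Big\}\Big\{\sum_up(u)h^\top a_C(u)\Big\}.$$

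By (3), $|b|+|c|\le sR$, and so $|\theta^\top w_g|\ge|\Psi(p_g)|/(R\max\gamma)$. Also,

$$\Psi(e_u)=\gamma(u)(\rho\circ f-h)^\top a_C(u).$$

By the definitions of $\lambda$ and $\sigma$, the left side of (15) is at least

$$\frac{\sqrt n\,\lambda\sigma\,\|\rho\circ f-h\|_2}{\Gamma R}.$$

Finally, $t_k=f_k/h_k$ and $|h_k|\ge\kappa$ give $\|\rho\circ t-\mathbf 1\|_2\le\|\rho\circ f-h\|_2/\kappa$. Combining these bounds with (15) proves part (b). ∎
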